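\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lemdef}[thm]{Lemma-Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\sm}{\smallsetminus}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Hyperlogarithm bases in arbitrary genus and in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be the complement of a non-empty finite set in a compact Riemann surface of genus $h\geq1$, and let $C_n$ be its configuration space of $n$ points. Using Enriquez's kernels, we construct an explicit $\cO(C_n)$-basis of the smallest algebra of multivalued holomorphic functions on $C_n$ that is closed under taking primitives. The case $h=n=1$ is the main theorem of \cite{EZ1}. We show that the polylogarithms entering this basis span exactly the functions with unipotent monodromy and logarithmic growth, and that the resulting tensor factorisation persists on every smooth affine variety.
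\end{abstract}
\maketitle

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

On a punctured projective line, an iterated integral of regular differentials is in a unique way a combination of hyperlogarithms with regular functions as coefficients (\cite{Br}, \S5). The algebra formed by these integrals has an analogue on any smooth connected affine complex variety $M$. Let $\tilde M$ be a universal cover of $M$, and let $\cO(M)$ and $\Omega^1(M)$ be the spaces of regular functions and $1$-forms. Call a unital subalgebra $A\subset\cO_{hol}(\tilde M)$ \emph{stable} if it contains every holomorphic $f$ such that $df\in A\cdot\Omega^1(M)$, and let $A_M$ be the smallest stable subalgebra. It contains $\cO(M)$. For curves, $A_M$ was introduced by Enriquez and Zerbini \cite{EZ2}, who gave an $\cO(M)$-basis of it made of iterated integrals of regular differentials. In positive genus, some of these differentials must have multiple poles at the punctures.

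For a punctured elliptic curve, the same authors obtained a second basis, built from multivalued differentials with simple poles (\cite{EZ1}, \S4.5). It consists of the products $(g^{(1)})^k\,\tG$, where $g^{(1)}$ is the logarithmic derivative of the odd theta function and $\tG$ runs over the elliptic polylogarithms of \cite{BDDT}.

In this article we remove the restrictions to genus one and to one variable. Let $X$ be a compact Riemann surface of genus $h\geq1$, let $S\subset X$ be finite and non-empty, and set
\[
C:=X\sm S,\qquad C_n:=\{(z_1,\ldots,z_n)\in C^n\mid z_i\neq z_k\text{ for }i\neq k\}.
\]
Let $\hat X\to X$ be a Schottky cover, let $\hat S\subset\hat X$ contain one lift of each point of $S$, and fix $o\in\hat S$. Let $W$ be the set of words in $1,\ldots,h$. Enriquez \cite{En} defined kernels $\omega_{w,j}(x,y)$ on $\hat X\times\hat X$, where $w\in W$ and $1\leq j\leq h$ (see Thm.~\ref{thm:En}). To the variable $z_i$ we attach the alphabet
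\[
\mathsf E_i:=\{\omega_{w,j}(z_i,o)\}_{w\in W,\,1\leq j\leq h}\ \sqcup\ \{\omega_{w1,1}(z_i,a)\}_{w\in W,\ a\in(\hat S\sm\{o\})\sqcup\{z_1,\ldots,z_{i-1}\}}.
\]
A word $\mathbf e\in\mathsf E_i^*$ has a regularised iterated integral $\tG(\mathbf e)$ from $o$ to $z_i$ (Lem.-Def.~\ref{def:Gamma}). The powers of $g^{(1)}$ are replaced by functions $g_w$, $w\in W$, which can be obtained by contracting the kernels with vector fields on $C$ (\S\ref{sect:g}).

\begin{thmA}
For all $h,n\geq1$, the $\cO(C_n)$-module $A_{C_n}$ is free, with basis
\[
\prod_{i=1}^n g_{w_i}(z_i)\,\tG(\mathbf e_i),\qquad w_i\in W,\quad \mathbf e_i\in\mathsf E_i^*.
\]
\end{thmA}

The functions $\tG$ depend on many choices, but the algebra that they generate does not. Let $L_M$ be the algebra of holomorphic functions on $\tilde M$ with unipotent monodromy and logarithmic growth along the boundary of a smooth projective compactification $\bar M$ (Def.~\ref{def:growth}). For $M=C_n$ we take $\bar M=X^n$.

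\begin{thmB}
(a) The products $\prod_{i=1}^n\tG(\mathbf e_i)$, where $\mathbf e_i\in\mathsf E_i^*$, form a $\CC$-basis of $L_{C_n}$.

(b) They are linearly independent over the field of all meromorphic functions on the preimage $\hat C_n$ of $C_n$ in $\hat X^n$.
\end{thmB}

No growth condition is imposed on the coefficients in (b). Among the consequences (\S\ref{sect:conseq}), $A_{C_n}$ is closed under integration in each variable separately, and for $h\geq2$ no finite set of functions can play the role of $g^{(1)}$.

Theorems A and B split $A_{C_n}$ into three factors. Our last result shows that such a splitting always exists, and identifies the middle factor. Let $\mathcal I(\bar M)$ be the subalgebra of the shuffle algebra of $H^1(\bar M,\cO)$ formed by the tensors which are annihilated by the cup product of any two adjacent factors.

\begin{thmC}
For every smooth connected affine variety $M$, there is an algebra isomorphism $\cO(M)\otimes\mathcal I(\bar M)\otimes L_M\to A_M$ which is the inclusion on the first and third factors. In particular, $A_M=\cO(M)\cdot L_M$ if and only if $H^1(\bar M,\cO)=0$.
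\end{thmC}

The argument of \cite{EZ1} rests on computations in a differential algebra of quasi-elliptic functions. We use periods and monodromy instead. Theorems A and B are proved in three steps.
\begin{itemize}
\item[(a)] Periods identify the span of the kernels with the unipotent part of the cohomology of the punctured Schottky cover (Prop.~\ref{prop:periods}).
\item[(b)] It follows that the functions $\tG$ satisfy, in all their variables, a triangular differential system with simple poles (Prop.~\ref{prop:DE}).
\item[(c)] It also follows that the leading term of the monodromy of any unipotent function is that of a unique combination of the functions $\tG$ (Prop.~\ref{prop:free}). This gives generation and independence at the same time.
\end{itemize}

\subsection{History and outlook}
Bases obtained by adding one variable at a time go back to Brown \cite{Br} in genus zero, and to Brown and Levin \cite{BL} in genus one, where real-analytic forms are used. In higher genus, iterated integrals of Enriquez's kernels were studied in \cite{BBILZ,DESZ}. Fay identities for the kernels were conjectured in \cite{DS1} and proved in \cite{BBILM,DS2}; their use for computing primitives and functional relations is developed in \cite{DS1,BBILM}. Step (b) is a qualitative counterpart of these identities and of the flatness of the connection of \cite{En}, and we prove it directly.

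For $n=|S|=1$, the span of the functions $\tG$ is identified in \cite{DESZ} with the holomorphic part of the algebra of polylogarithms of \cite{DHS}. This is the closest precursor of Theorem B(a) known to us. The connection of \cite{En} is related to single-valued algebraic connections in \cite{EZ3}. A further comparison is announced in \cite{DESZ}; we have not seen it, and it may overlap with our case $n=1$. The principle that the unipotent function theory of $X$ is governed by a Schottky group appears in \cite{En} and, for vector bundles, in \cite{FL}.

The pair $(X,S)$ is fixed throughout, and we do not treat integration over its moduli. Unlike Theorems A and B, Theorem C does not provide explicit generators.

\subsection{Organisation of the article}
Step (a) occupies \S\ref{sect:2}, and step (b) occupies \S\ref{sect:3}. Theorems A and B and their consequences are proved in \S\ref{sect:4}, and Theorem C in \S\ref{sect:5}.

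\subsection{Conventions, notation}
Vector spaces, algebras and homology groups are complex. A group $G$ of deck transformations acts on the right on functions and forms by $f|\gamma:=\gamma^*f$, and this action is extended linearly to $\CC G$. Let $I_G\subset\CC G$ be the augmentation ideal. For a right $G$-module $E$, we set $F_kE:=\{f\in E\mid f|I_G^{k+1}=0\}$, and we call the elements of $\bigcup_kF_kE$ \emph{unipotent}. The identity
\begin{equation}\label{eq:leibniz}
(ff')|(\gamma-1)=f|(\gamma-1)\cdot f'+f\cdot f'|(\gamma-1)+f|(\gamma-1)\cdot f'|(\gamma-1)
\end{equation}
shows that a product, or tensor product, of elements of $F_k$ and $F_l$ lies in $F_{k+l}$. A function on a connected manifold is unipotent if its differential is. An element is unipotent under a product of two groups if it is so under each factor.

We use Levi's extension theorem: on a complex manifold, meromorphic functions extend across analytic subsets of codimension at least two.

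\section{The Schottky cover and the kernels $\omega_{w,j}$}\label{sect:2}

In \S\S\ref{sect:cover}--\ref{sect:series} we collect elementary facts on the Schottky cover. In \S\ref{sect:kernels} we recall the kernels and study their periods, and in \S\ref{sect:g} we introduce the functions $g_w$.

\subsection{The cover $\hat X$}\label{sect:cover}
Fix a canonical dissection of $X$ by loops $\mathfrak A_j,\mathfrak B_j$ ($1\leq j\leq h$), and let $\omega_j$ be the holomorphic differentials with $\int_{\mathfrak A_i}\omega_j=\delta_{ij}$. The quotient $\Lambda$ of $\pi_1(X)$ by the normal closure of the $\mathfrak A_j$ is free on the classes $\gamma_j$ of the $\mathfrak B_j$. The \emph{Schottky cover} $pr:\hat X\to X$ is the corresponding cover, with group $\Lambda$.

Let $\Sigma\subset X$ be finite and non-empty, and set $Y:=\hat X\sm pr^{-1}(\Sigma)$. After an isotopy, the dissection avoids $\Sigma$. Let $\mathfrak a_j$ be the closed lifts of the $\mathfrak A_j$ through a fixed lift of their base point.

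\begin{lem}\label{lem:H1}
(a) $H_1(Y)$ is a free $\CC\Lambda$-module of rank $h+|\Sigma|-1$. It is spanned over $\CC$ by the cycles $\gamma\mathfrak a_j$, $\gamma\in\Lambda$, and by small circles around the points of $pr^{-1}(\Sigma)$.

(b) If $|\Sigma|=1$, then $\sum_j(\gamma_j-1)\mathfrak a_j$ is, up to sign, the class of one of these circles.
\end{lem}

\begin{proof}
The group $\pi_1(X\sm\Sigma)$ is free on the $\mathfrak B_j$, the $\mathfrak A_j$, and loops around all points of $\Sigma$ but one. The kernel $\pi_1(Y)$ of its map to $\Lambda$ is therefore free on the conjugates of the last $h+|\Sigma|-1$ generators by the group generated by the $\mathfrak B_j$. This gives (a). For (b), lift the loop $\prod_j\mathfrak A_j\mathfrak B_j\mathfrak A_j^{-1}\mathfrak B_j^{-1}$, which encircles $\Sigma$.
\end{proof}

\begin{lem}\label{lem:constant}
A unipotent holomorphic function on $\hat X$ is constant.
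\end{lem}

\begin{proof}
Let $E:=\cO_{hol}(\hat X)$, so that $F_0E=\CC$. If $f\in F_1E$, then $df$ is a holomorphic differential on $X$ with vanishing $\mathfrak A$-periods, hence is zero. So $F_1E=F_0E$. Since $F_{k+1}E=\{f\mid f|I_\Lambda\subset F_kE\}$, all the $F_kE$ are equal.
\end{proof}

\subsection{Equivariant series}\label{sect:series}
Let $T:=\CC\langle\!\langle b_1,\ldots,b_h\rangle\!\rangle$, with monomials $b_w$, $w\in W$. Let $\rho:\Lambda\to T^\times$ be the morphism $\gamma_j\mapsto e^{-2\pi\mathrm ib_j}$. A series $\Theta=\sum_w\Theta_wb_w$ with coefficients in a $\Lambda$-module $E$ is \emph{equivariant} if $\Theta|\gamma=\rho(\gamma)\Theta$ for all $\gamma\in\Lambda$. For $v=j_1\cdots j_k\in W$, set $\Delta_v:=(-2\pi\mathrm i)^{-k}(\gamma_{j_1}-1)\cdots(\gamma_{j_k}-1)$. As $\rho(\Delta_v)$ equals $b_v$ up to terms of higher degree, an equivariant series satisfies
\begin{equation}\label{eq:leading}
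\Theta_w\in F_{|w|}E,\qquad \Theta_w|\Delta_v=\delta_{vw}\,\Theta_\emptyset\quad\text{if }|v|=|w|.
\end{equation}

\begin{lem}\label{lem:series}
Let $\Lambda$ act $R$-linearly on a module $E$ over a commutative algebra $R$. Let $(\Theta^\alpha)_\alpha$ be equivariant series whose constant terms form an $R$-basis of $E^\Lambda$. Then the $\Theta^\alpha_w$ with $|w|\leq k$ form an $R$-basis of $F_kE$.
\end{lem}

\begin{proof}
The $\Delta_v$ with $|v|=k$ span $I_\Lambda^k/I_\Lambda^{k+1}$. Hence $f\mapsto(f|\Delta_v)_{|v|=k}$ embeds $F_kE/F_{k-1}E$ in $(E^\Lambda)^{h^k}$. By \eqref{eq:leading}, it takes the $\Theta^\alpha_w$ with $|w|=k$ to a basis of the target. One concludes by induction on $k$.
\end{proof}

\begin{lem}\label{lem:rigid}
(a) Let $\mathbb D\subset X$ be a closed disc, and let $\Theta$ be an equivariant series of holomorphic $1$-forms on $\hat X\sm pr^{-1}(\mathbb D)$. If the period of $\Theta$ around one lift of $\mathbb D$ vanishes, then all its periods vanish.

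(b) An equivariant series of holomorphic $1$-forms on $\hat X$ is zero.
\end{lem}

\begin{proof}
(a) For any cycle $\mathfrak z$ one has $\int_{\gamma\mathfrak z}\Theta=\rho(\gamma)\int_{\mathfrak z}\Theta$. So the periods around all lifts of $\mathbb D$ vanish, and Lem.~\ref{lem:H1}(b) gives $\sum_j(\rho(\gamma_j)-1)\int_{\mathfrak a_j}\Theta=0$. The $j$-th term lies in $b_jT$, the sum of the $b_jT$ is direct, and $T$ has no zero divisors. Hence $\int_{\mathfrak a_j}\Theta=0$ for all $j$, and Lem.~\ref{lem:H1}(a) applies.

(b) By (a), each coefficient has a holomorphic primitive on $\hat X$. This primitive is unipotent, hence constant.
\end{proof}

\subsection{The kernels and their periods}\label{sect:kernels}
We use the following existence result, in the normalisation of \cite{DS1,DESZ}, where $\omega_{w,j}$ is denoted $g^w{}_j$.

\begin{thm}[see \cite{En}, \S4.3]\label{thm:En}
For $1\leq j\leq h$, there is a unique series $K_j(x,y)=\sum_w\omega_{w,j}(x,y)b_w$ with the following properties. Its coefficients are meromorphic on $\hat X\times\hat X$, and are $1$-forms in $x$ and functions in $y$. Their only singularities are at most simple poles along the graphs $x=\gamma y$, $\gamma\in\Lambda$. The series is equivariant in $x$, its constant term is $\omega_j(x)$, and its residue at $x=y$ is $b_j$.
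\end{thm}

For $a\in\hat X\sm\Lambda o$, set $\Theta^a:=\sum_w\big(\omega_{w1,1}(\cdot,a)-\omega_{w1,1}(\cdot,o)\big)b_w$. The next lemma records known properties of the kernels (see \cite{En}, \S4.3) in the form that we need.

\begin{lem}\label{lem:kernels}
(a) $\Theta^a$ is equivariant, its residues at $a$ and $o$ are $1$ and $-1$, and $K_j(\cdot,a)=K_j(\cdot,o)+\Theta^ab_j$.

(b) For $\gamma\in\Lambda$, the difference $\omega_{w,j}(x,\gamma y)-\omega_{w,j}(x,y)$ is a combination, with constant coefficients, of the $\omega_{v,i}(x,y)$ with $|v|<|w|$.

(c) The integral of $\omega_{w,j}(\cdot,y)$ along a fixed cycle avoiding $\Lambda y$ is locally constant in $y$.
\end{lem}

\begin{proof}
(a) The series $K_1(\cdot,a)-K_1(\cdot,o)$ has no constant term, so it is uniquely of the form $\sum_i\Theta^{(i)}b_i$, and $\Theta^{(1)}=\Theta^a$. Uniqueness gives the equivariance and the residues. The difference between the two sides of the stated identity is then equivariant and without poles, so it vanishes by Lem.~\ref{lem:rigid}(b).

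(b) Write $\rho(\gamma)^{-1}b_j=\sum_ib_ir_i$, where $r_i\in T$ has constant term $\delta_{ij}$. The equivariant series $K_j(\cdot,\gamma y)$ and $\sum_iK_i(\cdot,y)r_i$ have the same residue at $y$, so they are equal by Lem.~\ref{lem:rigid}(b).

(c) Apply Lem.~\ref{lem:rigid}(a) to $K_j(\cdot,y)-K_j(\cdot,y')$, with $y,y'$ in a small disc.
\end{proof}

Suppose now that $pr(o)\in\Sigma$, and let $\hat\Sigma\ni o$ contain one lift of each point of $\Sigma$. Let $V(\Sigma)$ be the space of unipotent meromorphic $1$-forms on $\hat X$ whose poles are simple and lie over $\Sigma$.

\begin{prop}\label{prop:periods}
(a) The forms $\omega_{w,j}(\cdot,o)$ and $\omega_{w1,1}(\cdot,a)$, where $w\in W$, $1\leq j\leq h$ and $a\in\hat\Sigma\sm\{o\}$, are a basis of $V(\Sigma)$. The span of those with $|w|\leq k+1$ contains $F_kV(\Sigma)$.

(b) For each $k\geq0$, integration gives an isomorphism $F_kV(\Sigma)\to\big(H_1(Y)/I_\Lambda^{k+1}H_1(Y)\big)^*$.
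\end{prop}

\begin{proof}
The constant terms of the series $K_j(\cdot,o)$ and $\Theta^a$ form a basis of $V(\Sigma)^\Lambda=H^0(X,\Omega^1_X(\Sigma))$. By Lem.~\ref{lem:series}, their coefficients of degree at most $k$ form a basis of $F_kV(\Sigma)$. This implies (a), and gives
\[
\dim F_kV(\Sigma)=(h+|\Sigma|-1)(1+h+\cdots+h^k).
\]
By Lem.~\ref{lem:H1}(a), the target in (b) has at most this dimension. An element of $V(\Sigma)$ without periods has no poles and has a unipotent holomorphic primitive, so it vanishes by Lem.~\ref{lem:constant}. Thus the map in (b) is injective, hence bijective.
\end{proof}

\subsection{The functions $g_w$}\label{sect:g}
The $\omega_j$ have no common zero and $C$ is affine, so there are regular vector fields $\xi_j$ on $C$ with $\sum_j\langle\xi_j,\omega_j\rangle=1$. Every holomorphic $1$-form $\alpha$ on a cover of $C_n$ then satisfies
\begin{equation}\label{eq:xi}
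\alpha=\sum_{j,k}\langle\xi_j(z_k),\alpha\rangle\,\omega_j(z_k).
\end{equation}

\begin{defn}\label{def:g}
We fix an equivariant series $g=\sum_wg_wb_w$ with $g_\emptyset=1$, whose coefficients are meromorphic functions on $\hat X$ with poles only over $S$.
\end{defn}

An explicit choice is $g_w:=\sum_j\langle\xi_j,\omega_{w,j}(\cdot,o)\rangle$. All our results hold for any choice.

\section{The multivalued functions $\tG$ in several variables}\label{sect:3}

We define the functions $\tG$ in \S\ref{sect:def}, reduce arbitrary unipotent forms to kernels in \S\ref{sect:red}, and derive the differential system satisfied by the $\tG$ in \S\ref{sect:DE}.

\subsection{Definition}\label{sect:def}
Let $C_0$ be a point. For $0\leq i\leq n$, set $D_i:=X^i\sm C_i$, and let $\hat C_i,\hat D_i\subset\hat X^i$ be the preimages of $C_i,D_i$. Choose universal covers $\tilde C_i\to\hat C_i$ and lifts $\tilde C_i\to\tilde C_{i-1}$ of the projections which forget $z_i$. Functions are identified with their pull-backs.

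In the rest of \S\ref{sect:3} we fix $i\geq1$ and write $y=(z_1,\ldots,z_{i-1})$, $z=z_i$ and $d=d_y+d_z$. Let $\Sigma_y\subset X$ consist of $S$ and of the images of $z_1,\ldots,z_{i-1}$, and let $Y_y:=\hat X\sm pr^{-1}(\Sigma_y)$. The map $C_i\to C_{i-1}$ is a fibre bundle with aspherical base \cite{FN}. Hence the fibre of $\tilde C_i\to\tilde C_{i-1}$ over $y$ is a universal cover of $Y_y$.

Let $V_i$ be the $\CC$-span of $\mathsf E_i$. By Lem.~\ref{lem:kernels}(a), it contains all the $\omega_{w,j}(z,a)$ with $a\in\hat S\sqcup\{z_1,\ldots,z_{i-1}\}$. By equivariance and Lem.~\ref{lem:kernels}(b), it is a union of finite-dimensional unipotent $\Lambda^i$-modules. By Prop.~\ref{prop:periods}(a), restriction is an isomorphism $V_i\to V(\Sigma_y)$ for each $y\in\hat C_{i-1}$.

Fix a local coordinate $t$ centred at $o$, and a continuous function $\epsilon>0$ on $C_{i-1}$ such that $Y_y$ contains the punctured disc $0<|t|<\epsilon(y)$. The set
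\[
\mathcal T:=\{(y,\ell)\in\tilde C_{i-1}\times\CC\mid |e^\ell|<\epsilon(y)\}
\]
is simply connected. We may therefore lift the map $\mathcal T\to\hat C_i$ given by $t=e^\ell$ to a map $\mathcal T\to\tilde C_i$ over $\tilde C_{i-1}$. Call $f\in\cO_{hol}(\tilde C_i)$ \emph{regularisable} if on $\mathcal T$ it is a finite sum $\sum_mf_m(y,t)\ell^m$, with each $f_m$ holomorphic for $|t|<\epsilon(y)$. In that case set $\reg f:=f_0(y,0)$. The map $\reg$ is multiplicative and commutes with $d_y$.

\begin{lemdef}\label{def:Gamma}
There is a unique family of regularisable functions $\tG(\mathbf e)$, $\mathbf e\in\mathsf E_i^*$, such that $\tG(\emptyset)=1$ and, for $r\geq1$,
\[
d_z\tG(e_1\cdots e_r)=\tG(e_1\cdots e_{r-1})\,e_r,\qquad\reg\tG(e_1\cdots e_r)=0.
\]
These functions multiply according to the shuffle product.
\end{lemdef}

\begin{proof}
Each letter has at most a simple pole at $t=0$. Termwise integration thus gives inductively a unique primitive of the required form on $\mathcal T$. Integration along the simply connected fibres extends it to $\tilde C_i$, holomorphically in $(y,z)$. The two sides of a shuffle relation have the same image under $\reg$ and, by induction on the length, under $d_z$.
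\end{proof}

\subsection{Reduction of unipotent forms}\label{sect:red}
Let $B_i$ be the algebra of $\Lambda^i$-unipotent meromorphic functions on $\hat X^i$ which are holomorphic on $\hat C_i$, with $B_0=\CC$. Define $B_i^1$ in the same way for \emph{relative} forms, that is, $1$-forms in $z$ which are functions of $y$. Thus $V_i\subset B_i^1$.

\begin{lem}\label{lem:extract}
Let $\mathsf E'\subset\mathsf E_i$ be finite. Let $\eta$ be a holomorphic relative form on $\hat C_i$ which has on each $Y_y$ the same periods as $\sum_{e\in\mathsf E'}\beta_e(y)e$, and let $y^0\in\hat X^{i-1}$. For $y\in\hat C_{i-1}$ near $y^0$, each $\beta_e(y)$ is a finite linear combination of integrals of $\eta$ along fixed cycles in $Y_{y^0}$ and of residues of $\eta$ at the points $\gamma a$, where $\gamma\in\Lambda$ and $a\in\hat S\sqcup\{z_1,\ldots,z_{i-1}\}$. The coefficients depend neither on $y$ nor on $\eta$.
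\end{lem}

\begin{proof}
Move the dissection off $\Sigma_{y^0}$. For $y\in\hat C_{i-1}$ in a small polydisc around $y^0$, the cycles $\gamma\mathfrak a_j$ and the circles around the points $\gamma a$ span $H_1(Y_y)$. The matrix of periods of $\mathsf E'$ along these cycles is independent of $y$ by Lem.~\ref{lem:kernels}(c), and has rank $|\mathsf E'|$ by Prop.~\ref{prop:periods}. It remains to invert a square submatrix of this rank.
\end{proof}

\begin{prop}\label{prop:red}
Every $\eta\in B_i^1$ is a finite sum $\eta=d_zf+\sum_{e\in\mathsf E_i}\beta_e\,e$, with $f\in B_i$ and $\beta_e\in B_{i-1}$. If $\eta(y,\cdot)$ has only simple poles for each $y\in\hat C_{i-1}$, one can take $f=0$.
\end{prop}

\begin{proof}
Suppose that $\eta$ is annihilated by $I_\Lambda^{k+1}$ acting on $z$. For $y\in\hat C_{i-1}$, its periods vanish on $I_\Lambda^{k+1}H_1(Y_y)$. By Prop.~\ref{prop:periods}, there is a unique combination $\sum_e\beta_e(y)e$ with the same periods, and the letters involved lie in a finite set independent of $y$. If the poles are simple, then $\eta(y,\cdot)\in V(\Sigma_y)$ is equal to this combination.

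Locally on $\hat X^i$, in a coordinate $u$ for $z$, the form $\eta$ is a holomorphic form divided by $q(y)\prod_m(u-v_m(y))^N$, with $q$ and the $v_m$ holomorphic. Hence the integrals and residues of Lem.~\ref{lem:extract} are meromorphic near $y^0$, and they are holomorphic off $\hat D_{i-1}$. The same then holds for $\beta_e$. By uniqueness, the map $\eta\mapsto\sum_e\beta_e\otimes e$ commutes with $\Lambda^{i-1}$, so this tensor is unipotent. Each $\beta_e$ is its contraction with a linear form on a finite-dimensional unipotent submodule of $V_i$, and is therefore unipotent. So $\beta_e\in B_{i-1}$.

The form $\eta':=\eta-\sum_e\beta_ee\in B_i^1$ has no periods. For $y\in\hat C_{i-1}$, let $f(y,\cdot)$ be its meromorphic primitive on $\hat X$, normalised by $\res_o(f\,dt/t)=0$. This construction commutes with $\Lambda^{i-1}$, so $f$ is unipotent in $y$. It is unipotent in $z$ because $d_zf$ is.

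It remains to see that $f$ is meromorphic on $\mathcal N\times\hat X$, for a small neighbourhood $\mathcal N$ of any $y^0\in\hat X^{i-1}$. There, $\hat D_i$ consists of finitely many vertical components, coming from $\hat D_{i-1}$, and of the horizontal components $z=\gamma a$. Let $q(y)$ be a power of an equation of $\hat D_{i-1}$ such that $q\eta'$ has no vertical poles. Choose $x\in Y_{y^0}$, shrink $\mathcal N$ so that $x\in Y_y$ for all $y\in\mathcal N$, and set $f_1:=\int_x^zq\eta'$. The periods of $q\eta'$ vanish for all $y\in\mathcal N$ by continuity, so $f_1$ is holomorphic off the horizontal components. Termwise integration shows that it is meromorphic along them over $\hat C_{i-1}$. The remaining points form an analytic set of codimension at least two, so $f_1$ is meromorphic on $\mathcal N\times\hat X$. Finally $f=(f_1-\res_o(f_1\,dt/t))/q$, and the residue is meromorphic as above. Thus $f\in B_i$.
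\end{proof}

\subsection{The total differential of $\tG$}\label{sect:DE}
Let $P_i$ be the space of $\Lambda^i$-unipotent meromorphic $1$-forms on $\hat X^i$ which are holomorphic on $\hat C_i$ and have at most a simple pole along each component of $\hat D_i$.

\begin{prop}\label{prop:DE}
If $\mathbf e\in\mathsf E_i^*$ has length $r\geq1$, then $d\tG(\mathbf e)\in\sum_{\mathbf e'}\tG(\mathbf e')\,P_i$, where $\mathbf e'$ runs over the words of length $r-1$ in $\mathsf E_i$.
\end{prop}

\begin{proof}
\emph{Step 1: one letter.} For $e\in\mathsf E_i$, set $\theta_e:=d_y\tG(e)=\int_o^zd_ye$. It vanishes unless $e=\omega_{w1,1}(z,z_k)$ with $k<i$. By Lem.~\ref{lem:kernels}(c), $d_ye$ has no periods, so $\theta_e$ is single-valued on $\hat C_i$. The linear extension of $e\mapsto\theta_e$ to $V_i$ commutes with $\Lambda^{i-1}$, and $d_ye$ is unipotent in $z$. Hence $\theta_e$ is $\Lambda^i$-unipotent.

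Let $(y^0,z^0)\in\hat X^i$, and let $u$ be a local coordinate for $z$ at $z^0$. Near this point, we claim that
\begin{equation}\label{eq:local}
e=\Big(\frac{c}{u-v}+p\Big)du,\qquad\theta_e=-\frac{c\,dv}{u-v}+\vartheta.
\end{equation}
Here $c$ is a constant, possibly zero; $v=v(y)$ and $p=p(y,u)$ are holomorphic; and $\vartheta$ is a $1$-form in $y$, holomorphic in $(y,u)$ except for at most simple poles along $\hat D_{i-1}$. The first formula follows from Thm.~\ref{thm:En}. For the second, let $e=\omega_{w1,1}(z,z_k)$, and choose a path from $o$ to $z^0$ which meets $\Lambda z_k^0$ at most at its ends. Its middle part contributes a holomorphic form to $\int_o^zd_ye$. Near the upper end, $d_ye$ is $c\,dv\otimes du/(u-v)^2$ plus a holomorphic term, and this contributes the displayed pole. In the same way, the lower end contributes at most a simple pole along $z_k\in\Lambda o$. This proves \eqref{eq:local}. In particular, $e+\theta_e\in P_i$.

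\emph{Step 2: two letters.} Set $\{e,e'\}:=\theta_e\otimes e'-\theta_{e'}\otimes e$, a unipotent $1$-form in $y$ with values in relative forms. Using primes for the data \eqref{eq:local} of $e'$, the coefficient of $du$ in $\{e,e'\}$ is
\begin{equation}\label{eq:bracket}
\frac{cc'\,(dv'-dv)}{(u-v)(u-v')}+\frac{c'(\vartheta+p\,dv')}{u-v'}-\frac{c(\vartheta'+p'\,dv)}{u-v}+p'\vartheta-p\vartheta'.
\end{equation}
The first term vanishes if $v$ and $v'$ are the same function. So for $y\in\hat C_{i-1}$, all the poles in $z$ are simple. Apply Prop.~\ref{prop:red} to the contractions of $\{e,e'\}$ with the $\xi_j(z_k)$, $k<i$, and use \eqref{eq:xi}. This gives a finite sum
\begin{equation}\label{eq:fay}
\{e,e'\}=\sum_{e''\in\mathsf E_i}\beta_{e''}\otimes e'',
\end{equation}
where the $\beta_{e''}$ are unipotent holomorphic $1$-forms on $\hat C_{i-1}$. When the first term of \eqref{eq:bracket} is non-zero, its residues are $\pm cc'\,d\log(v-v')$. It is therefore visible on \eqref{eq:bracket} that all residues of $\{e,e'\}$, and its integrals along fixed cycles in $Y_{y^0}$, have at most simple poles along $\hat D_{i-1}$ near $y^0$. By Lem.~\ref{lem:extract}, $\beta_{e''}\in P_{i-1}\subset P_i$.

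\emph{Step 3: arbitrary words.} We use the following form of Chen's variation formula \cite{Ch}, in which each bracket is expanded by \eqref{eq:fay} and the $\beta_{e''}$ are taken out of $\tG$:
\begin{equation}\label{eq:chen}
d_y\tG(e_1\cdots e_r)=\tG(e_1\cdots e_{r-1})\,\theta_{e_r}+\sum_{m=1}^{r-1}\tG(e_1\cdots e_{m-1}\{e_m,e_{m+1}\}e_{m+2}\cdots e_r).
\end{equation}
For $r=1$ this is the definition of $\theta_e$. Let $r\geq2$. Both sides are annihilated by $\reg$, as $\theta_{e_r}$ vanishes at $z=o$. The derivative in $z$ of the left side is
\[
d_y\tG(e_1\cdots e_{r-1})\otimes e_r+\tG(e_1\cdots e_{r-1})\,d_ye_r.
\]
In the derivative of the right side, the term $\tG(e_1\cdots e_{r-2})\,\theta_{e_r}\otimes e_{r-1}$ cancels against part of the term $m=r-1$. What remains is the same expression, by \eqref{eq:chen} for $r-1$. This proves \eqref{eq:chen}. Adding $d_z\tG(e_1\cdots e_r)=\tG(e_1\cdots e_{r-1})e_r$ gives the proposition.
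\end{proof}

\section{A basis of the algebra $A_{C_n}$}\label{sect:4}

In \S\ref{sect:growth} we place $A_{C_n}$ between the proposed basis and an algebra defined by growth conditions. We determine this algebra by means of monodromy in \S\S\ref{sect:mono}--\ref{sect:main}. Consequences are drawn in \S\ref{sect:conseq}, and the elliptic case is recovered in \S\ref{sect:ell}.

\subsection{The algebras $U_M$ and $L_M$}\label{sect:growth}
Let $M$ be smooth, connected and affine, and let $\bar M$ be a smooth projective compactification. Then $D:=\bar M\sm M$ is a divisor. Near a smooth point of $D$, choose coordinates, the first of which is an equation $t$ of $D$. If $f\in\cO_{hol}(\tilde M)$ is unipotent under $\pi_1(M)$, each branch of $f$ there is uniquely a finite sum $\sum_mf_m(\log t)^m$, with $f_m$ single-valued and holomorphic for $t\neq0$.

\begin{defn}\label{def:growth}
$U_M$ (resp.\ $L_M$) is the set of unipotent $f\in\cO_{hol}(\tilde M)$ such that, at every smooth point of $D$ and for every branch, all the $f_m$ are meromorphic (resp.\ holomorphic) along $t=0$.
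\end{defn}

These conditions do not depend on the coordinates, and they express moderate (resp.\ logarithmic) growth. Both $U_M$ and $L_M$ are $\pi_1(M)$-stable algebras.

\begin{lem}\label{lem:growth}
(a) The $\pi_1(M)$-invariant part of $U_M$ is $\cO(M)$.

(b) Let $f\in\cO_{hol}(\tilde M)$ be unipotent. If in all the above charts every branch of $t\partial_tf$ has meromorphic (resp.\ holomorphic) coefficients, then $f\in U_M$ (resp.\ $f\in L_M$).

(c) $A_M\subset U_M$.
\end{lem}

\begin{proof}
(a) By Levi's theorem, an invariant element is meromorphic on $\bar M$. It is then rational, with no pole on $M$.

(b) The coefficients of $t\partial_tf$ are $t\partial_tf_m+(m+1)f_{m+1}$. Laurent expansion in $t$ shows that $f_m$ is meromorphic (resp.\ holomorphic) whenever $t\partial_tf_m$ is. One concludes by descending induction on $m$.

(c) By (b), $U_M$ is stable.
\end{proof}

\begin{lem}\label{lem:inclusion}
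(a) The products $\prod_ig_{w_i}(z_i)$ form an $\cO(C_n)$-basis of $B_n$, and $B_n\subset A_{C_n}$.

(b) For $i\leq n$ and $\mathbf e\in\mathsf E_i^*$, one has $\tG(\mathbf e)\in A_{C_n}\cap L_{C_n}$.
\end{lem}

\begin{proof}
(a) The invariants of $\Lambda^n$ in $B_n$ are $\cO(C_n)$. The first claim follows by applying Lem.~\ref{lem:series} to the series $g(z_i)$, for $i=n,\ldots,1$ in turn. By \eqref{eq:leading}, $g_w|I_\Lambda^{|w|}\subset\CC$, so $\xi_j(g_w)\in F_{|w|-1}B_1$. Then \eqref{eq:xi} and Lem.~\ref{lem:series} give $dg_w\in\sum_{|v|<|w|}g_v\,\Omega^1(C)$. By induction on $|w|$, all the $g_w(z_i)$ lie in $A_{C_n}$.

(b) By \eqref{eq:xi} and (a), $P_i\subset P_n\subset B_n\cdot\Omega^1(C_n)\subset A_{C_n}\cdot\Omega^1(C_n)$. Induction on the length, using Prop.~\ref{prop:DE}, gives $\tG(\mathbf e)\in A_{C_n}$; in particular $\tG(\mathbf e)$ is unipotent. Since the forms in $P_n$ have simple poles, the same induction and Lem.~\ref{lem:growth}(b) give $\tG(\mathbf e)\in L_{C_n}$.
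\end{proof}

\subsection{Monodromy}\label{sect:mono}
Let $G_i$ be the kernel of the surjection $\pi_1(C_n)\to\pi_1(C_i)$. Let $N_i$ be the kernel of the surjection $G_{i-1}\to\Lambda$ given by the action on $z_i\in\hat X$. Thus
\[
\pi_1(C_n)=G_0\supset N_1\supset G_1\supset\cdots\supset N_n\supset G_n=1.
\]
Fix $i$. The groups $\Phi:=G_{i-1}/G_i$ and $\Psi:=N_i/G_i$ act on each fibre of $\tilde C_i\to\tilde C_{i-1}$, as its deck groups over $X\sm\Sigma_y$ and over $Y_y$ respectively. So $H:=\Psi^{ab}\otimes\CC$, with the conjugation action of $\Lambda=\Phi/\Psi$, is identified with $H_1(Y_y)$.

\begin{lem}\label{lem:mono}
(a) For $\psi\in\Psi$ and $e\in\mathsf E_i$, the function $\langle\psi,e\rangle:=\tG(e)|(\psi-1)$ is constant. This pairing identifies $V_i$ with $\bigcup_k(H/I_\Lambda^kH)^*$.

(b) For $\psi_1,\ldots,\psi_s\in\Psi$, the function $\tG(e_1\cdots e_r)|(\psi_1-1)\cdots(\psi_s-1)$ equals $\prod_m\langle\psi_m,e_m\rangle$ if $s=r$, and vanishes if $s>r$.
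\end{lem}

\begin{proof}
The function $\langle\psi,e\rangle$ is the period of $e$ along the class of $\psi$. So (a) follows from Lem.~\ref{lem:kernels}(c) and Prop.~\ref{prop:periods}(b). The letters are $\Psi$-invariant, so induction on $r$ gives
\[
\tG(e_1\cdots e_r)|(\psi-1)=\langle\psi,e_1\rangle\,\tG(e_2\cdots e_r)+\sum_{m=2}^rc_m(y)\,\tG(e_{m+1}\cdots e_r),
\]
where the $c_m$ are constants of integration. As functions on $\tilde C_{i-1}$, they are $\Psi$-invariant. Iterating this formula gives (b).
\end{proof}

\begin{prop}\label{prop:free}
Let $E$ be a $\pi_1(C_n)$-stable algebra of unipotent functions on $\tilde C_n$.

(a) If $E$ contains the $\tG(\mathbf e)$, $\mathbf e\in\mathsf E_i^*$, they form a basis of $E^{G_i}$ over $E^{N_i}$.

(b) If $E$ contains the $g_w(z_i)$, $w\in W$, they form a basis of $E^{N_i}$ over $E^{G_{i-1}}$.
\end{prop}

\begin{proof}
(a) Let $F_\bullet$ be the filtration of $E^{G_i}$ defined by the action of $\Psi$. It is exhaustive, and $F_0=E^{N_i}$. For $f\in F_r$, set
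\[
\sigma_f(\psi_1,\ldots,\psi_r):=f|(\psi_1-1)\cdots(\psi_r-1)\in E^{N_i}.
\]
As $\psi\psi'-1\equiv(\psi-1)+(\psi'-1)$ modulo $I_\Psi^2$, this is additive in each argument. So $f\mapsto\sigma_f$ is an $E^{N_i}$-linear embedding of $F_r/F_{r-1}$ in $\operatorname{Hom}(H^{\otimes r},E^{N_i})$.

Now $f$ is also unipotent under the larger group $\Phi$, say $f|I_\Phi^{k+1}=0$. An iterated commutator $[\phi_1,[\phi_2,\ldots,[\phi_k,\psi]\ldots]]$, with $\phi_m\in\Phi$ and $\psi\in\Psi$, lies in $1+I_\Phi^{k+1}$. Since $I_\Phi^{k+1}$ is a two-sided ideal, $\sigma_f$ vanishes when one of its arguments is such a commutator. The classes of these commutators span $I_\Lambda^kH$, and $H/I_\Lambda^kH$ is finite-dimensional by Lem.~\ref{lem:H1}(a). Therefore Lem.~\ref{lem:mono}(a) gives $\sigma_f\in V_i^{\otimes r}\otimes E^{N_i}$.

By Lem.~\ref{lem:mono}(b), $\tG(e_1\cdots e_r)$ lies in $F_r$ and is mapped to $e_1\otimes\cdots\otimes e_r$. These tensors form an $E^{N_i}$-basis of $V_i^{\otimes r}\otimes E^{N_i}$. So the $\tG(\mathbf e)$ of length $r$ give a basis of $F_r/F_{r-1}$, which proves (a).

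(b) Apply Lem.~\ref{lem:series} to the action of $G_{i-1}/N_i=\Lambda$ on $E^{N_i}$ and to the series $g(z_i)$.
\end{proof}

\subsection{The bases of $A_{C_n}$ and $L_{C_n}$}\label{sect:main}

\begin{proof}[Proof of Theorem A]
By Lems.~\ref{lem:growth}(c) and \ref{lem:inclusion}, both parts of Prop.~\ref{prop:free} apply to $E=U_{C_n}$, for every $i$. Hence the products $\prod_ig_{w_i}(z_i)\tG(\mathbf e_i)$ form a basis of $E=E^{G_n}$ over $E^{G_0}$, which is $\cO(C_n)$ by Lem.~\ref{lem:growth}(a). These products lie in the $\cO(C_n)$-submodule $A_{C_n}$ of $U_{C_n}$. Thus $A_{C_n}=U_{C_n}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
We prove both parts by induction on $n$, starting from $L_{C_0}=\CC$.

(a) By Lem.~\ref{lem:inclusion}(b) and Prop.~\ref{prop:free}(a), the $\tG(\mathbf e)$, $\mathbf e\in\mathsf E_n^*$, form a basis of $L_{C_n}$ over $L_{C_n}^{N_n}$. The latter algebra contains $L_{C_{n-1}}$, by the induction hypothesis and Lem.~\ref{lem:inclusion}(b). It remains to prove the opposite inclusion.

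Let $f\in L_{C_n}^{N_n}$ and $y\in\tilde C_{n-1}$. Then $f(y,\cdot)$ is a single-valued $\Lambda$-unipotent function on $Y_y$. Each puncture of $Y_y$ corresponds to a smooth point of $D_n$, where the expansion of $f$ has no logarithm and a holomorphic coefficient. So $f(y,\cdot)$ is holomorphic on $\hat X$, hence constant by Lem.~\ref{lem:constant}. Thus $f$ is a unipotent holomorphic function on $\tilde C_{n-1}$. If $y^0$ is a smooth point of $D_{n-1}$, then $(y^0,z)$ is a smooth point of $D_n$ for general $z$. Hence $f\in L_{C_{n-1}}$.

(b) We show that the products are $\CC$-linearly independent on each fibre of $\tilde C_n\to\hat C_n$; evaluating the coefficients of a relation at a general point of $\hat C_n$ then gives (b). Suppose that $\sum_{\mathbf e\in\mathsf E_n^*}c_{\mathbf e}\tG(\mathbf e)$ vanishes over $(\hat y,\hat z)\in\hat C_n$, where the $c_{\mathbf e}$ are combinations of the products for $n-1$. For any $y\in\tilde C_{n-1}$ over $\hat y$, the points of $\tilde C_n$ over $y$ and $\hat z$ form an orbit of $N_n$. The $c_{\mathbf e}$ are constant on this orbit, and the $\tG(\mathbf e)$ are independent on it by Lem.~\ref{lem:mono}. So each $c_{\mathbf e}$ vanishes on the fibre over $\hat y$, and the induction hypothesis applies.
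\end{proof}

\subsection{Consequences}\label{sect:conseq}

\begin{cor}
A change of the dissection, of $\hat S$, of $o$, of the regularisation, or of the order of the variables transforms the family $\big(\prod_i\tG(\mathbf e_i)\big)$ by an invertible linear map with constant coefficients.
\end{cor}

\begin{proof}
The definition of $L_{C_n}$ involves none of these choices.
\end{proof}

\begin{cor}
Order each alphabet totally. Then $A_{C_n}$ is the polynomial algebra over $\cO(C_n)$ on the $g_w(z_i)$ and the $\tG(\mathbf e)$, where $1\leq i\leq n$, and $w\in W$ and $\mathbf e\in\mathsf E_i^*$ are Lyndon words. If $h\geq2$, it has infinite transcendence degree over $\cO(C_n)\cdot L_{C_n}$.
\end{cor}

\begin{proof}
A shuffle algebra over $\CC$ is the polynomial algebra on the Lyndon words \cite{Ra}. This applies directly to the $\tG(\mathbf e)$. By \eqref{eq:leibniz} and \eqref{eq:leading}, if $|w|=|u|+|v|$, then $(g_ug_v)|\Delta_w$ is the multiplicity of $w$ in the shuffle of $u$ and $v$. So the associated graded algebra of $B_1$ is the shuffle algebra on $h$ letters over $\cO(C)$. Hence the monomials in the $g_w$, with $w$ Lyndon, form another $\cO(C)$-basis of $B_1$, and the first claim follows from Theorem A. The second follows from Theorem B(a), since $W$ contains infinitely many Lyndon words when $h\geq2$.
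\end{proof}

\begin{cor}
For $\varphi\in A_{C_n}$, $\omega\in\Omega^1(C)$ and $1\leq i\leq n$, there is $\varphi'\in A_{C_n}$ with $d_{z_i}\varphi'=\varphi\,\omega(z_i)$.
\end{cor}

\begin{proof}
By symmetry we may assume $i=n$. By Theorem A, it suffices to find a primitive in $z=z_n$ of $\tG(\mathbf e)\eta$, for $\mathbf e=e_1\cdots e_r\in\mathsf E_n^*$ and $\eta\in B_n^1$. Write $\eta=d_zf+\sum_e\beta_ee$ as in Prop.~\ref{prop:red}. Then
\[
\tG(\mathbf e)\,\eta=d_z\Big(f\,\tG(\mathbf e)+\sum_e\beta_e\,\tG(\mathbf ee)\Big)-\tG(e_1\cdots e_{r-1})\,fe_r,
\]
where the last term is absent if $r=0$. Since $fe_r\in B_n^1$, one concludes by induction on $r$.
\end{proof}

\subsection{The elliptic case}\label{sect:ell}
Let $X=\CC/(\mathbb Z+\mathbb Z\tau)$, $\hat X=\CC/\mathbb Z$, $o=0$ and $t=z$. Then $\omega_{w,1}(x,y)=g^{(|w|)}(x-y)\,dx$, where the $g^{(k)}$ are the coefficients of the Kronecker function. The alphabet $\mathsf E_1$ consists of $dz$ and of the forms $g^{(k)}(z-a)\,dz$ with $k\geq1$ and $a\in\hat S$, and the $\tG(\mathbf e)$ are the functions of \cite{BDDT,EZ1}. Since $g^{(1)}(z+\tau)=g^{(1)}(z)-2\pi\mathrm i$, the series $\exp(g^{(1)}b_1)$ satisfies Def.~\ref{def:g}. With this choice $g_w=(g^{(1)})^{|w|}/|w|!$, and Theorem A for $n=1$ gives the basis of \cite{EZ1}, \S4.5, up to these factorials.

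\section{Factorisation of $A_M$ for an arbitrary smooth affine variety}\label{sect:5}

This section proves Theorem C. We keep the notation of \S\ref{sect:growth}. In \S\ref{sect:bundles} we interpret $A_M$ and $L_M$ as spaces of sections. In \S\ref{sect:split}, antiholomorphic flat connections take over the role of the Schottky group.

\subsection{Reminders on unipotent bundles}\label{sect:bundles}
A local system or vector bundle is \emph{unipotent} if it is an iterated extension of trivial ones. Fix $x\in M$. The unipotent local systems on $M$ are the representations of the prounipotent completion $\Pi$ of $\pi_1(M,x)$ over $\CC$. The unipotent vector bundles on $\bar M$, with the fibre at $x$, form a neutral Tannakian category (\cite{No}, Ch.~IV). Let $Q$ be its group.

If $D$ has normal crossings, Deligne's canonical extension is an exact tensor functor from the first category to the second (\cite{De}, II.5.2). Near a smooth point of $D$, the sections of the extension are those whose coordinates in a flat frame are polynomials in $\log t$ with holomorphic coefficients, and the connection has a logarithmic pole. For general $D$, choose a log resolution $\mu$ of $(\bar M,D)$ which is an isomorphism outside the singular locus of $D$. As $R\mu_*\cO=\cO$, the functor $\mu^*$ is bijective on $\operatorname{Hom}$ and $\operatorname{Ext}^1$ of vector bundles, hence is an equivalence on unipotent bundles. So in all cases we obtain a functor with the above description, and a morphism $\iota:Q\to\Pi$. This morphism is familiar from the study of the Hodge filtration on $\Pi$ (see \cite{Ha}).

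Consider the local system whose fibre at $m\in M$ is the algebra of unipotent functions on the fibre of $\tilde M\to M$ over $m$. It is a union of unipotent local systems of finite rank, and corresponds to the regular representation $\cO(\Pi)$. Let $\mathcal R$ be the union of their extensions, which are algebraic bundles on $\bar M$ by GAGA.

\begin{lem}\label{lem:sections}
The spaces of algebraic sections of $\mathcal R$ are $H^0(\bar M,\mathcal R)=L_M$ and $H^0(M,\mathcal R)=U_M=A_M$.
\end{lem}

\begin{proof}
A holomorphic section over $M$ of a finite-rank piece of $\mathcal R$ is the same thing as a unipotent holomorphic function on $\tilde M$, and the connection is $d$. Such a function lies in $L_M$ (resp.\ $U_M$) exactly when the section is holomorphic (resp.\ meromorphic) at the smooth points of $D$. Extension across codimension two and GAGA give the descriptions of $L_M$ and $U_M$.

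Since $M$ is affine, the unipotent filtration of a finite-rank piece splits over $M$ as a filtration of algebraic bundles. This gives a frame $(s_k)$ with $ds_k\in\sum_{l<k}s_l\,\Omega^1(M)$. By induction $s_k\in A_M$, so $U_M\subset A_M$. The opposite inclusion is Lem.~\ref{lem:growth}(c).
\end{proof}

For curves, the equality $U_M=A_M$ is part of \cite{EZ2}, Thm.~C.

\subsection{The factorisation}\label{sect:split}
The next lemma is an instance of the formality arguments of non-abelian Hodge theory (see \cite{Si}, \S3).

\begin{lem}\label{lem:retraction}
One has $\cO(Q)\simeq\mathcal I(\bar M)$, and $\iota$ has a left inverse $\Pi\to Q$.
\end{lem}

\begin{proof}
Let $\mathcal H^\bullet$ be the algebra of antiholomorphic forms on $\bar M$. By Hodge theory these forms are closed, and the inclusion of $\mathcal H^\bullet$ in the Dolbeault complex identifies it with $H^\bullet(\bar M,\cO)$. Consider pairs $(Z,\alpha)$, where $Z$ is a finite-dimensional vector space and $\alpha\in\mathcal H^1\otimes\operatorname{End}Z$ is strictly triangular in some basis, with $\alpha\wedge\alpha=0$. The coaction $\sum_r\alpha^{\otimes r}$ identifies their tensor category with that of the finite-dimensional comodules over the Hopf algebra $\mathcal I(\bar M)$.

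The flat connection $d+\alpha$ defines a unipotent local system on $M$, whose extension to $\bar M$ is the trivial smooth bundle with fibre $Z$ and holomorphic structure $\bar\partial+\alpha$. We thus get morphisms $Q\to\Pi\to\operatorname{Spec}\mathcal I(\bar M)$. It suffices to show that their composite is an isomorphism, that is, that $(Z,\alpha)\mapsto(Z,\bar\partial+\alpha)$ is an equivalence.

The inclusion of $(\mathcal H^\bullet\otimes Z,\alpha\wedge-)$ in the Dolbeault complex of $(Z,\bar\partial+\alpha)$ is a quasi-isomorphism, by induction on $\dim Z$ and the five lemma. In degree $0$, applied to internal $\operatorname{Hom}$ objects, this gives full faithfulness. In degree $1$, it shows that every extension of $\cO$ by a bundle in the essential image is again in the essential image. Hence the functor is essentially surjective.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $N$ be the kernel of the left inverse in Lem.~\ref{lem:retraction}. Multiplication $Q\times N\to\Pi$ is an isomorphism of schemes which commutes with left translation by $Q$. So there is an isomorphism $\cO(Q)\otimes\cO(\Pi)^Q\to\cO(\Pi)$ of algebras with $Q$-action, which is the inclusion on the second factor. In terms of unipotent bundles, it is an isomorphism of sheaves of algebras
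\[
\mathcal R_0\otimes H^0(\bar M,\mathcal R)\to\mathcal R,
\]
where $\mathcal R_0$ corresponds to the regular representation of $Q$. Taking sections over $M$ and using Lem.~\ref{lem:sections}, we obtain $H^0(M,\mathcal R_0)\otimes L_M\simeq A_M$.

Finally, $\operatorname{Spec}\mathcal R_0$ is a $Q$-torsor over $\bar M$. The group $Q$ is the limit of a sequence of central extensions by vector groups, and $H^1(M,\cO)=0$. So a section over $M$ can be lifted step by step, and the torsor is trivial over $M$. Hence $H^0(M,\mathcal R_0)\simeq\cO(M)\otimes\mathcal I(\bar M)$ as $\cO(M)$-algebras. The last assertion of the theorem follows, because $\mathcal I(\bar M)=\CC$ if and only if $H^1(\bar M,\cO)=0$.
\end{proof}

\begin{thebibliography}{BBILM}

\bibitem[BBILM]{BBILM} K. Baune, J. Broedel, E. Im, A. Lisitsyn, Y. Moeckli, Higher-genus Fay-like identities from meromorphic generating functions, arXiv:2409.08208.

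\bibitem[BBILZ]{BBILZ} K. Baune, J. Broedel, E. Im, A. Lisitsyn, F. Zerbini, Schottky--Kronecker forms and hyperelliptic polylogarithms, J. Phys. A 57 (2024), 445202.

\bibitem[BDDT]{BDDT} J. Broedel, C. Duhr, F. Dulat, L. Tancredi, Elliptic polylogarithms and iterated integrals on elliptic curves. Part I: general formalism, J. High Energy Phys. (2018), no. 5, 093.

\bibitem[Br]{Br} F. Brown, Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009), 371--489.

\bibitem[BL]{BL} F. Brown, A. Levin, Multiple elliptic polylogarithms, arXiv:1110.6917.

\bibitem[Ch]{Ch} K.-T. Chen, Iterated path integrals, Bull. Amer. Math. Soc. 83 (1977), 831--879.

\bibitem[De]{De} P. Deligne, \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[DESZ]{DESZ} E. D'Hoker, B. Enriquez, O. Schlotterer, F. Zerbini, Relating flat connections and polylogarithms on higher genus Riemann surfaces, arXiv:2501.07640.

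\bibitem[DHS]{DHS} E. D'Hoker, M. Hidding, O. Schlotterer, Constructing polylogarithms on higher-genus Riemann surfaces, arXiv:2306.08644.

\bibitem[DS1]{DS1} E. D'Hoker, O. Schlotterer, Fay identities for polylogarithms on higher-genus Riemann surfaces, arXiv:2407.11476.

\bibitem[DS2]{DS2} E. D'Hoker, O. Schlotterer, Equivalence of flat connections and Fay identities on arbitrary Riemann surfaces, arXiv:2602.09108.

\bibitem[En]{En} B. Enriquez, Flat connections on configuration spaces and braid groups of surfaces, Adv. Math. 252 (2014), 204--226; arXiv:1112.0864.

\bibitem[EZ1]{EZ1} B. Enriquez, F. Zerbini, Elliptic hyperlogarithms, Canad. J. Math. (2025), doi:10.4153/S0008414X24001068; arXiv:2307.01833.

\bibitem[EZ2]{EZ2} B. Enriquez, F. Zerbini, Analogues of hyperlogarithm functions on affine complex curves, Publ. Res. Inst. Math. Sci. 61 (2025), 627--712.

\bibitem[EZ3]{EZ3} B. Enriquez, F. Zerbini, Construction of Maurer--Cartan elements over configuration spaces of curves, arXiv:2110.09341.

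\bibitem[FN]{FN} E. Fadell, L. Neuwirth, Configuration spaces, Math. Scand. 10 (1962), 111--118.

\bibitem[FL]{FL} C. Florentino, T. Ludsteck, Unipotent Schottky bundles on Riemann surfaces and complex tori, arXiv:1102.3006.

\bibitem[Ha]{Ha} M. Hadian, Motivic fundamental groups and integral points, Duke Math. J. 160 (2011), 503--565.

\bibitem[No]{No} M. V. Nori, The fundamental group-scheme, Proc. Indian Acad. Sci. Math. Sci. 91 (1982), 73--122.

\bibitem[Ra]{Ra} D. E. Radford, A natural ring basis for the shuffle algebra and an application to group schemes, J. Algebra 58 (1979), 432--454.

\bibitem[Si]{Si} C. Simpson, Higgs bundles and local systems, Publ. Math. Inst. Hautes \'Etudes Sci. 75 (1992), 5--95.

\end{thebibliography}
\end{document}
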